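\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\V}{V}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\LL}{\mathbf{L}\Lambda}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
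\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{Total Acyclicity through Local Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cosupport; Gorenstein projective module; local homology; relative cohomology; totally acyclic complex.}

\begin{abstract}
Let $R$ be a commutative noetherian ring and $X$ an acyclic complex of projective $R$-modules. Iyengar and Krause asked whether $X$ is totally acyclic as soon as $\Hom_R(X,R)$ is acyclic. Using local homology, we compute the cosupport of $\Hom_R(X,R)$ and show that the answer is affirmative if and only if $R_\fp$ is Gorenstein for every prime $\fp$ outside the cosupport of $R$. In particular, it is affirmative for affine algebras over a field and for countable rings, and negative for $k[[t,x,y]]/(x,y)^2$. The same computation shows that Gorenstein relative cohomology of finitely generated modules need not commute with localization.
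\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and noetherian, and $R$ always stands for such a ring. We assume neither finite Krull dimension nor the existence of a dualizing complex.

In 1995, Enochs and Jenda introduced Gorenstein projective modules; see \cite{EJ}. An acyclic complex $X$ of projective $R$-modules is \emph{totally acyclic} if $\Hom_R(X,P)$ is acyclic for every projective $R$-module $P$. The cokernels of the differentials of such complexes are the \emph{Gorenstein projective} modules. Resolutions by them give rise to relative cohomology functors $\Ext^i_{\GP(R)}(-,-)$, recalled in Section 4. We consider two questions on how these notions, which involve modules of arbitrary size, interact with finitely generated modules.

\begin{question}\label{q1}
Let $X$ be an acyclic complex of projective $R$-modules such that $\Hom_R(X,R)$ is acyclic. Is $X$ totally acyclic?
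\end{question}

\begin{question}\label{q2}
Is $\Ext^i_{\GP(R)}(M,N)_\fp\cong\Ext^i_{\GP(R_\fp)}(M_\fp,N_\fp)$ for every finitely generated $R$-module $M$, every $R$-module $N$, every prime $\fp$ and every $i\geq 0$?
\end{question}

Iyengar and Krause raised Question \ref{q1} in 2006, for rings with a dualizing complex $D$; see \cite[Section 5]{IK}. They gave it in an equivalent form as well: is a complex $Y$ of injective modules acyclic whenever $\Hom_R(Y,D)$ and $\Hom_R(D,Y)$ are? They had first claimed an affirmative answer, and withdrew the claim on noticing that $\RHom_R(-,D)$ can annihilate a nonzero module when $R$ is complete. Their example of this phenomenon is over a Gorenstein ring, so it does not decide the question. Question \ref{q2} is recorded as open by Christensen, Foxby and Holm, except for modules $M$ of finite Gorenstein projective dimension; see \cite[Introduction]{CFH}. To our knowledge, neither question has been answered. The earlier results closest to Question \ref{q1} can be summarized as follows.

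\begin{theorem}\label{known}
Let $X$ be an acyclic complex of projective $R$-modules.
\begin{enumerate}
\item[(i)] $X$ is totally acyclic if and only if $J\otimes_RX$ is acyclic for every injective $R$-module $J$.
\item[(ii)] If $\Hom_R(X,R)$ is acyclic, and either $R$ is Gorenstein, or $R$ is artinian, or each $X_i$ is finitely generated, then $X$ is totally acyclic.
\end{enumerate}
\end{theorem}

For (i) in finite Krull dimension, see \cite[Lemma 4.21]{MS}. The general case follows from the recent theorem of Hua, Li and Zhang \cite{HLZ}. For the Gorenstein case of (ii), combine (i) with \cite{CK}. The artinian case follows from (i) by Matlis duality, and the last case is \cite[Lemma 1.1]{CFH}.

The point of Question \ref{q1} is that the classical theory of totally reflexive modules is built on the single functor $\Hom_R(-,R)$. The question asks whether that functor is enough to define Gorenstein projectivity for all modules.

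Our main results are Theorems \ref{formula}, \ref{main} and \ref{relative}. Theorem \ref{main} answers Question \ref{q1} for every $R$: the answer is affirmative if and only if the non-Gorenstein locus of $R$ lies in the cosupport of $R$. Corollary \ref{cases} makes this explicit for several classes of rings. Example \ref{ex1} is a counterexample over a one-dimensional complete local ring, so the question has a negative answer in its original setting. Theorem \ref{relative} and Example \ref{ex2} answer Question \ref{q2} in the negative; we do not determine all the rings over which it has an affirmative answer.

Our use of local homology was prompted by the work of Divaani-Aazar, Faridian and Tousi on cofiniteness \cite{DFT}. They read a condition on $\RHom_R(R/\fa,-)$ off the local homology $\LL^\fa(-)$, and they pass from modules to unbounded complexes by way-out arguments. We treat $\Hom_R(X,-)$ through cosupport, one prime at a time. On the local homology of a flat module at $\fp$, this functor is governed by the complex $E(R/\fp)\otimes_RX$. The outcome is the formula of Theorem \ref{formula}, from which both answers follow. The formula is modelled on one of Benson, Iyengar and Krause for $\RHom$; see \cite{BIK}. Their formula does not apply here, because $X$ is zero in the derived category while $\Hom_R(X,R)$ need not be.

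\section{The cosupport of a Hom complex}

Complexes are indexed homologically, and unadorned $\otimes$ and $\Hom$ are taken over $R$. A complex $Y$ is \emph{bounded on the left} if $Y_i=0$ for $i\gg0$. We write $\kappa(\fp)$ for the residue field of $R_\fp$ and $E(R/\fp)$ for the injective hull of $R/\fp$. The support and cosupport of a complex $Z$ are
\[
\supp Z=\{\fp\mid \kappa(\fp)\Lt Z\not\simeq0\},\qquad
\cosupp Z=\{\fp\mid \RHom(\kappa(\fp),Z)\not\simeq0\}.
\]
A complex is acyclic if and only if its support is empty, and if and only if its cosupport is empty; see \cite{Ne1} and \cite{BIK}. Since $\kappa(\fp)\Lt W$ is a direct sum of shifts of $\kappa(\fp)$, one has
\begin{equation}\label{eq:bik}
\supp(W\Lt Z)=\supp W\cap\supp Z,\qquad \cosupp\RHom(W,Z)=\supp W\cap\cosupp Z.
\end{equation}
Consequently,
\begin{equation}\label{eq:point}
\text{if $\supp W=\{\fp\}$, then}\quad \RHom(W,Z)\not\simeq0\iff\fp\in\cosupp Z.
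\end{equation}
If a complex consists of $\fp$-torsion $R_\fp$-modules, then its support is contained in $\{\fp\}$. In particular, $\supp E(R/\fp)=\{\fp\}$.

Let $\Lambda^\fa$ be the $\fa$-adic completion functor. The local homology of $Z$ is the homology of $\LL^\fa(Z)$. Greenlees--May duality \cite{GM,AJL} is a natural isomorphism
\begin{equation}\label{eq:gm}
\LL^\fa(Z)\simeq\RHom(\RG_\fa(R),Z),
\end{equation}
compatible with the canonical maps from $Z$. By \eqref{eq:point}, a prime $\fp$ therefore lies in $\cosupp Z$ exactly when $\RHom(R_\fp,Z)$ has nonzero local homology at $\fp$.

We also use the following theorem of Neeman \cite[Theorem 8.6]{Ne2}: if $X$ is a complex of projective modules and $C$ is an acyclic complex of flat modules with flat cycles, then $\Hom(X,C)$ is acyclic.

In general, $\Hom(X,-)$ does not preserve quasi-isomorphisms. The first lemma covers those that we shall need.

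\begin{lemma}\label{invariance}
Let $X$ be a complex of projective $R$-modules and $M$ a finitely generated $R$-module. Let $C$ be an acyclic complex of flat $R$-modules that is bounded on the left. Then $\Hom(X,M\otimes C)$ is acyclic.
\end{lemma}

\begin{proof}
Each cycle module $Z_i$ of $C$ has a finite flat resolution, formed by the terms $C_j$ with $j>i$. Let $\fm$ be a maximal ideal and $d=\dim R_\fm$. An $R_\fm$-module of finite flat dimension has flat dimension at most $d$; see \cite[Theorem 2.4]{AB}. As $(Z_i)_\fm$ is a $d$th syzygy in a flat resolution of $(Z_{i-d})_\fm$, it is flat. Hence every $Z_i$ is flat.

For a prime $\fq$, it follows that $C/\fq C$ is an acyclic complex of flat $R/\fq$-modules with flat cycles. By Neeman's theorem,
\[
\Hom(X,C/\fq C)\cong\Hom_{R/\fq}(X/\fq X,C/\fq C)
\]
is acyclic. The functor $\Hom(X,-\otimes C)$ is exact, so a prime filtration of $M$ finishes the proof.
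\end{proof}

\begin{lemma}\label{wayout}
Let $\fp$ be a prime, $E=E(R/\fp)$, and $K$ the Koszul complex on generators $a_1,\dots,a_n$ of $\fp$. For a complex $Y$ of flat $R_\fp$-modules, let
\[
\theta_Y\colon Y\longrightarrow\Hom(E,E\otimes Y),\qquad y\longmapsto(e\mapsto e\otimes y).
\]
Then $K\otimes\theta_Y$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
First let $Y=F$ be a module. The module $E$ is the union of the finite length $R_\fp$-modules $E_j=(0:_E\fp^j)$. Tensor evaluation and Matlis duality give the standard identification
\[
\Hom(E,E\otimes F)\cong\varprojlim\big(\Hom(E_j,E)\otimes F\big)\cong\varprojlim F/\fp^jF=\Lambda^\fp(F),
\]
under which $\theta_F$ is the completion map. Since $F$ is flat, $\Lambda^\fp(F)\simeq\LL^\fp(F)$. Put $K^*=\Hom(K,R)$. The canonical map $K^*\otimes\RG_\fp(R)\to K^*$ is a quasi-isomorphism, so \eqref{eq:gm} shows that $K\otimes\theta_F$ is one too.

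For arbitrary $Y$, set $C(Y)=K\otimes\Cone(\theta_Y)$. The module $C(Y)_i$ involves only the terms $Y_j$ with $i-n-1\leq j\leq i$. To prove $H_i(C(Y))=0$ for a given $i$, we may therefore replace $Y$ by a bounded hard truncation. The functor $C$ takes degreewise split exact sequences to exact sequences, and it takes modules to acyclic complexes. Induction on the number of nonzero terms of $Y$ completes the proof.
\end{proof}

\begin{definition}
For a complex $X$ of projective $R$-modules and a finitely generated $R$-module $M$, set
\[
\Delta(X,M)=\{\fp\in\Spec R\mid \Hom(M,E(R/\fp))\otimes X\text{ is not acyclic}\}.
\]
We call $\Delta(X):=\Delta(X,R)$ the \emph{defect} of $X$. It consists of the primes $\fp$ for which $E(R/\fp)\otimes X$ is not acyclic.
\end{definition}

The next result is our main tool. For $X=N=R$, it describes the cosupport of a finitely generated module, as in Thompson's work \cite{Th}.

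\begin{theorem}\label{formula}
Let $X$ be a complex of projective $R$-modules, $M$ a finitely generated $R$-module, and $N$ a flat $R$-module. Then
\[
\cosupp\Hom(X,M\otimes N)=\Delta(X,M)\cap\cosupp N.
\]
In particular, $\Hom(X,M\otimes N)$ is acyclic if and only if $\Delta(X,M)\cap\cosupp N=\emptyset$.
\end{theorem}

\begin{proof}
Fix a prime $\fp$, and let $E$, $K$ and $K^*$ be as in Lemma \ref{wayout} and its proof. Choose a projective resolution $L\to R_\fp$ over $R$, and put
\[
Y=\Hom(L,N),\qquad I=E\otimes Y.
\]
Both complexes are bounded on the left, and neither depends on $X$ or $M$. Since $R$ is noetherian, the terms of $Y$ are flat, those of $I$ are injective, and those of $\Hom(E,I)$ are flat.

The homology modules of $Y\simeq\RHom(R_\fp,N)$ are $R_\fp$-modules, so $Y\to Y_\fp$ is a quasi-isomorphism. As $I\cong E\otimes Y_\fp$, Lemma \ref{wayout} yields a quasi-isomorphism $K\otimes Y\to K\otimes\Hom(E,I)$. Applying Lemma \ref{invariance} to its cone, we obtain
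\begin{equation}\label{eq:compare}
\Hom(X,M\otimes K\otimes Y)\simeq\Hom\big(X,M\otimes K\otimes\Hom(E,I)\big).
\end{equation}
We now identify the two sides.

As $M$ is finitely presented and $L$ consists of projective modules, $M\otimes Y\cong\Hom(L,M\otimes N)$. The left side of \eqref{eq:compare} is thus isomorphic to
\[
K\otimes\Hom\big(L,\Hom(X,M\otimes N)\big)\simeq\RHom\big(K^*\otimes R_\fp,\Hom(X,M\otimes N)\big).
\]
The support of $K^*\otimes R_\fp$ is $\{\fp\}$. By \eqref{eq:point}, the left side fails to be acyclic exactly when $\fp\in\cosupp\Hom(X,M\otimes N)$.

As $M$ is finitely presented and $I$ consists of injective modules, $M\otimes\Hom(E,I)\cong\Hom(\Hom(M,E),I)$. By adjunction, the right side of \eqref{eq:compare} is isomorphic to $\Hom(W,I)$, where
\[
W=K^*\otimes\Hom(M,E)\otimes X.
\]
Since $I$ is bounded on the left, $\Hom(W,I)\simeq\RHom(W,I)$. The complex $\Hom(M,E)\otimes X$ consists of $\fp$-torsion $R_\fp$-modules, and $\supp K^*=\V(\fp)$. Hence $\supp W=\{\fp\}$ if $\fp\in\Delta(X,M)$, and $W$ is acyclic otherwise. Using \eqref{eq:point} again, we conclude that
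\[
\fp\in\cosupp\Hom(X,M\otimes N)\iff \fp\in\Delta(X,M)\ \text{ and }\ \fp\in\cosupp I.
\]
For $X=M=R$, this says that $\fp\in\cosupp N$ if and only if $\fp\in\cosupp I$. The formula follows.
\end{proof}

To apply the theorem, we need some information on the cosupport of free modules. Parts (i) and (ii) below are well known; see \cite{BIK,Th}. Part (iii) uses the dualizing complex of a completion, as in \cite[Lemma 4.1]{DFT}.

\begin{lemma}\label{free}
The following hold.
\begin{enumerate}
\item[(i)] Every maximal ideal lies in $\cosupp R$.
\item[(ii)] If $R$ is $\fa$-adically complete, then $\cosupp R\subseteq\V(\fa)$.
\item[(iii)] $\cosupp R^{(\NN)}=\Spec R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For a maximal ideal $\fm$, the module $\Ext^i_R(R/\fm,R)$ is nonzero when $i$ is the depth of $R_\fm$.

(ii): By \eqref{eq:gm}, $R\simeq\RHom(\RG_\fa(R),R)$. Now apply \eqref{eq:bik}, noting that $\supp\RG_\fa(R)=\V(\fa)$.

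(iii): Suppose that $\RHom(\kappa(\fp),R^{(\NN)})\simeq0$, and choose a maximal ideal $\fm\supseteq\fp$. For every $a\in R$, there is an exact sequence $0\to R^{(\NN)}\to R^{(\NN)}\to R[1/a]\to0$. So $\RHom(\kappa(\fp),-)$ vanishes on each term of the \v{C}ech complex on generators of $\fm$, and hence on $\RG_\fm(R)$.

Let $S$ be the completion of $R_\fm$, let $D$ be a normalized dualizing complex of $S$, and put $E=E(R/\fm)$. Local duality gives $\RG_\fm(R)\simeq\Hom_S(D,E)$. Therefore
\[
0\simeq\RHom(\kappa(\fp),\RG_\fm(R))\simeq\Hom_S(\kappa(\fp)\Lt D,E),
\]
and so $(\kappa(\fp)\otimes S)\Lt_SD\simeq\kappa(\fp)\Lt D\simeq0$. Choose a prime $\fq$ of $S$ lying over $\fp$. Then $\kappa(\fq)$ is a $(\kappa(\fp)\otimes S)$-algebra, whence $\kappa(\fq)\Lt_SD\simeq0$. This is impossible, because $D$ has bounded finitely generated homology and $D_\fq\not\simeq0$.
\end{proof}

The equivalence of (i) and (iii) below is Theorem \ref{known} (i), and we claim no novelty for it. We derive it from the formula so that the paper is self-contained.

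\begin{corollary}\label{tac}
For an acyclic complex $X$ of projective $R$-modules, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is totally acyclic.
\item[(ii)] $\Hom(X,R^{(\NN)})$ is acyclic.
\item[(iii)] $\Delta(X)=\emptyset$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Theorem \ref{formula} and Lemma \ref{free} (iii) show that (ii) implies (iii). Theorem \ref{formula}, with $M=R$ and $N$ projective, shows that (iii) implies (i).
\end{proof}

\section{Question 1.1}

We first determine which sets occur as defects of acyclic complexes. The cone used in the proof is a variant, concentrated at one prime, of the test complexes for Gorensteinness in \cite{CV} and \cite{CK}.

\begin{lemma}\label{realize}
A subset $\Phi\subseteq\Spec R$ is the defect of an acyclic complex of projective $R$-modules if and only if $R_\fp$ is non-Gorenstein for every $\fp\in\Phi$.
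\end{lemma}

\begin{proof}
Let $X$ be an acyclic complex of projective modules. If $R_\fp$ is Gorenstein, then $E(R/\fp)$ has finite flat dimension. Tensoring a finite flat resolution with $X$ shows that $E(R/\fp)\otimes X$ is acyclic, so $\fp\notin\Delta(X)$.

The defect of a direct sum is the union of the defects. For the converse, it is therefore enough to realize $\Phi=\{\fp\}$, where $R_\fp$ is not Gorenstein. Let $G\to R/\fp$ be a resolution by finitely generated free $R$-modules, and let $L\to R_\fp$ be a projective resolution over $R$. Then $B=\Hom(G,R)\otimes L$ is a complex of projective modules. Choose a semi-projective resolution $\pi\colon Q\to B$, and put $X=\Cone(\pi)$. This is an acyclic complex of projective modules, and $\fq\in\Delta(X)$ if and only if $E(R/\fq)\otimes\pi$ is not a quasi-isomorphism.

Write $J=E(R/\fq)$. The map $L\to R_\fp$ is a quasi-isomorphism of semi-flat complexes, so it remains a quasi-isomorphism after tensoring with any complex. Hence
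\[
J\otimes B\simeq\Hom(G,J)_\fp\simeq\Hom(R/\fp,J)_\fp\cong
\begin{cases}\kappa(\fp)&\text{if }\fq=\fp,\\0&\text{if }\fq\neq\fp.\end{cases}
\]
Likewise, $Q\simeq B\simeq\RHom_{R_\fp}(\kappa(\fp),R_\fp)$. An injective resolution of $R_\fp$ represents the latter by a complex of $\kappa(\fp)$-vector spaces. Writing $\mu^i$ for the Bass numbers of $R_\fp$, we get
\[
J\otimes Q\simeq J\Lt Q\simeq\bigoplus_{i\geq0}\Sigma^{-i}\big(J\Lt\kappa(\fp)\big)^{\mu^i}.
\]
If $\fq\neq\fp$, then $J\otimes Q$ and $J\otimes B$ are both acyclic, so $\fq\notin\Delta(X)$. If $\fq=\fp$, then $J\Lt\kappa(\fp)\not\simeq0$. Moreover, infinitely many $\mu^i$ are nonzero, as $R_\fp$ is not Gorenstein. Thus the total homology of $J\otimes Q$ has infinite length over $R_\fp$, whereas that of $J\otimes B$ has length one. Hence $\Delta(X)=\{\fp\}$.
\end{proof}

The next theorem identifies all the flat modules that detect total acyclicity. The case $N=R$ answers Question \ref{q1}.

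\begin{theorem}\label{main}
For a flat $R$-module $N$, the following are equivalent:
\begin{enumerate}
\item[(i)] Every acyclic complex $X$ of projective $R$-modules with $\Hom(X,N)$ acyclic is totally acyclic.
\item[(ii)] In every such complex, the cokernels of the differentials are Gorenstein projective.
\item[(iii)] $R_\fp$ is Gorenstein for every prime $\fp\notin\cosupp N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): This holds by definition.

(ii) $\Rightarrow$ (i): For a projective module $P$, each homology module of $\Hom(X,P)$ has the form $\Ext^1_R(C,P)$, where $C$ is the cokernel of a differential of $X$. It vanishes because $C$ is Gorenstein projective.

(iii) $\Rightarrow$ (i): Let $X$ be as in (i). By Lemma \ref{realize} and (iii), $\Delta(X)\subseteq\cosupp N$. By Theorem \ref{formula}, $\Delta(X)\cap\cosupp N=\emptyset$. So $\Delta(X)=\emptyset$, and Corollary \ref{tac} applies.

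(i) $\Rightarrow$ (iii): Suppose that $\fp\notin\cosupp N$ and $R_\fp$ is not Gorenstein. Lemma \ref{realize} provides an acyclic complex $X$ of projective modules with $\Delta(X)=\{\fp\}$. Then $\Hom(X,N)$ is acyclic by Theorem \ref{formula}, but $X$ is not totally acyclic by Corollary \ref{tac}.
\end{proof}

\begin{corollary}\label{cases}
The following hold.
\begin{enumerate}
\item[(i)] Question \ref{q1} has an affirmative answer if $R$ is a finitely generated algebra over a field, or $R$ is countable, or $R_\fp$ is Gorenstein for every non-maximal prime $\fp$.
\item[(ii)] It has a negative answer if $R$ is $\fa$-adically complete and $R_\fp$ is non-Gorenstein for some prime $\fp\not\supseteq\fa$.
\item[(iii)] Over a complete local ring, it has an affirmative answer if and only if the ring is Gorenstein on its punctured spectrum.
\item[(iv)] It has an affirmative answer over $R[[t]]$ if and only if $R$ is Gorenstein.
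\end{enumerate}
\end{corollary}

\begin{proof}
(i): One has $\cosupp R=\Spec R$ for finitely generated algebras over a field by \cite{Na}, and for countable rings by \cite[Theorem 4.13]{Th}. In the third case, use Lemma \ref{free} (i). In each case Theorem \ref{main} applies.

(ii): Combine Lemma \ref{free} (ii) with Theorem \ref{main}.

(iii): This follows from (i) and (ii).

(iv): If $R$ is Gorenstein, then so is $R[[t]]$. Suppose that $R_\fp$ is not Gorenstein. The prime $\fq=\fp R[[t]]$ does not contain $t$. The map $R_\fp\to R[[t]]_\fq$ is flat and local, so its target is not Gorenstein. Now apply (ii) with $\fa=(t)$.
\end{proof}

By Theorem \ref{known} (ii), a counterexample needs positive Krull dimension and modules of infinite rank. Dimension one and countable rank are enough.

\begin{example}\label{ex1}
Let $k$ be a field, $A=k[x,y]/(x,y)^2$ and $V=k[[t]]$. Put
\[
R=A\otimes_kV=k[[t,x,y]]/(x,y)^2.
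\]
Let $U$ be a $k$-vector space with basis $u_0,u_1,\dots$. Define $a,b\colon U\to U$ by
\[
a(u_{2i})=b(u_{2i+1})=u_i,\qquad a(u_{2i+1})=b(u_{2i})=0.
\]
Let $T$ be the complex with $T_i=A\otimes_kU$ and differential $x\otimes a+y\otimes b$ in every degree. It is acyclic, because $(a,b)\colon U\to U\oplus U$ is bijective. Let $L$ be the free resolution of $V[1/t]$ given by $V^{(\NN)}\to V^{(\NN)}$, $e_i\mapsto e_i-te_{i+1}$. Then $X=T\otimes_kL$ is an acyclic complex of free $R$-modules of countable rank.

The differential of $\Hom_V(L,R)$ is the map $(r_i)\mapsto(r_i-tr_{i+1})$ on $R^\NN$. It is bijective, since $R$ is $t$-adically complete. Hence $\Hom_R(X,R)\cong\Hom_A(T,\Hom_V(L,R))$ is acyclic.

Let $\fp=(x,y)$, and let $\omega=\Hom_k(A,k)$, with dual basis $1^*,x^*,y^*$. Then $E(R/\fp)=\omega\otimes_kk((t))$, and
\[
E(R/\fp)\otimes_RX\simeq(\omega\otimes_AT)\otimes_kk((t)).
\]
All boundaries in $\omega\otimes_AT$ lie in $1^*\otimes U$, while $x^*\otimes u_1$ is a cycle. So $\fp\in\Delta(X)$, and $X$ is not totally acyclic.
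\end{example}

\section{Question 1.2}

A \emph{proper Gorenstein projective resolution} of an $R$-module $M$ is an exact sequence
\[
\cdots\to G_1\to G_0\to M\to0
\]
in which each $G_i$ is Gorenstein projective, and which stays exact under $\Hom(G,-)$ for every Gorenstein projective module $G$. It is unique up to homotopy, and $\Ext^i_{\GP(R)}(M,N)$ is the $i$th cohomology module of $\Hom(G_\bullet,N)$. We shall exhibit the resolutions that we use.

We start by finding the complexes that no finitely generated module detects.

\begin{lemma}\label{invisible}
For a complex $X$ of projective $R$-modules, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Hom(X,M)$ is acyclic for every finitely generated $R$-module $M$.
\item[(ii)] $\kappa(\fp)\otimes X$ is acyclic for every $\fp\in\cosupp R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{formula}, condition (i) says that $\Hom(M,E(R/\fp))\otimes X$ is acyclic for every finitely generated $M$ and every $\fp\in\cosupp R$. Taking $M=R/\fp$ gives (ii). Conversely, $\Hom(M,E(R/\fp))$ is a directed union of $R_\fp$-modules of finite length. As $X$ consists of flat modules, (ii) gives (i) by induction on length and passage to the direct limit.
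\end{proof}

Let us say that a local ring $S$ \emph{has a square-zero reduction} if there is an $S$-regular sequence $\underline{t}$, possibly empty, such that $S/(\underline{t})$ is not Gorenstein and its maximal ideal has square zero. The next lemma adapts the familiar proof that totally reflexive modules over such rings are free.

\begin{lemma}\label{short}
If $R_\fp$ has a square-zero reduction, then $\kappa(\fp)\otimes X$ is acyclic for every totally acyclic complex $X$ of projective $R$-modules.
\end{lemma}

\begin{proof}
The modules $Z$ for which $Z\otimes X$ is acyclic form a class that is closed under direct summands and has the two-out-of-three property in short exact sequences. The class contains $R_\fp$, and it contains $E=E(R/\fp)$ by Corollary \ref{tac}.

Let $A=R_\fp/(\underline{t})$ be as in the definition, and put $\omega=\Hom_{R_\fp}(A,E)$. The Koszul complex on $\underline{t}$ is a finite free resolution of $A$ over $R_\fp$. Its Matlis dual is a finite coresolution of $\omega$ by finite sums of copies of $E$. So $A$ and $\omega$ belong to the class.

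The maximal ideal of $A$ equals its socle and has length $e\geq2$. Thus $\omega$ has length $e+1$ and is minimally generated by $e$ elements. The kernel of a minimal surjection $A^e\to\omega$ is annihilated by the maximal ideal, so there is an exact sequence
\[
0\to\kappa(\fp)^{e^2-1}\to A^e\to\omega\to0.
\]
Hence $\kappa(\fp)$ belongs to the class.
\end{proof}

\begin{theorem}\label{relative}
Let $R$ be a complete local ring that has a square-zero reduction, and let $M$ be a finitely generated $R$-module. Then the following hold.
\begin{enumerate}
\item[(i)] $\Ext^i_R(G,M)=0$ for every Gorenstein projective module $G$ and every $i\geq1$.
\item[(ii)] $\Ext^i_{\GP(R)}(M,N)\cong\Ext^i_R(M,N)$ for every $R$-module $N$ and every $i\geq0$.
\item[(iii)] If $R_\fp$ is Gorenstein but not regular, then for every $i>\dim R_\fp$,
\[
\Ext^i_{\GP(R)}(R/\fp,R/\fp)_\fp\neq0\qquad\text{and}\qquad\Ext^i_{\GP(R_\fp)}(\kappa(\fp),\kappa(\fp))=0.
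\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i): By Lemma \ref{free}, $\cosupp R$ consists of the maximal ideal alone. Lemmas \ref{invisible} and \ref{short} then show that $\Hom(X,M)$ is acyclic for every totally acyclic complex $X$.

(ii): Take a resolution of $M$ by finitely generated free modules. Its syzygies are finitely generated, so by (i) it stays exact under $\Hom(G,-)$ for every Gorenstein projective $G$. It is therefore a proper Gorenstein projective resolution.

(iii): By (ii), the first module is $\Ext^i_{R_\fp}(\kappa(\fp),\kappa(\fp))$, which is nonzero because $R_\fp$ is not regular. As $R_\fp$ is Gorenstein, $\kappa(\fp)$ has Gorenstein projective dimension $\dim R_\fp$ over it. A module of finite Gorenstein projective dimension $d$ has a proper Gorenstein projective resolution of length $d$; see \cite[Theorem 2.10]{Ho}. So the second module is zero.
\end{proof}

The hypotheses of part (iii) can be met, and so Question \ref{q2} has a negative answer.

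\begin{example}\label{ex2}
Let $k$ be a field and $R=k[[x,y,z]]/(y^2,xz,yz)$. Since $(y^2,xz,yz)=(y^2,z)\cap(x,y)$, the ring $R$ is Cohen--Macaulay of dimension one, and $x+z$ is a regular element. The quotient $R/(x+z)\cong k[y,z]/(y,z)^2$ is a square-zero reduction. For $\fp=(y,z)$, the ring $R_\fp\cong k((x))[y]/(y^2)$ is Gorenstein and not regular. By Theorem \ref{relative} (iii), the functor $\Ext^i_{\GP(R)}(R/\fp,-)$ fails to commute with localization at $\fp$ for every $i\geq1$.
\end{example}

\section{Comparison of Questions 1.1 and 1.2}

Examples \ref{ex1} and \ref{ex2} both rely on primes that are missing from the cosupport of the ring. The following result shows that the phenomena behind the two examples detect the presence of such primes exactly.

\begin{theorem}\label{full}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\cosupp R=\Spec R$.
\item[(ii)] Question \ref{q1} has an affirmative answer over $S=R[x,y]/(x,y)^2$.
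\item[(iii)] If $X$ is a complex of projective $R$-modules and $\Hom(X,M)$ is acyclic for every finitely generated $M$, then $X$ is contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
For a prime $\fp$ of $R$, let $W(\fp)$ be the Koszul complex on generators of $\fp$, localized at $\fp$. Its support is $\{\fp\}$.

(i) $\Leftrightarrow$ (ii): The primes of $S$ are the ideals $\fq=\fp S+(x,y)$. The map $R_\fp\to S_\fq$ is flat and local with non-Gorenstein closed fiber, so no $S_\fq$ is Gorenstein. By Theorem \ref{main}, condition (ii) means that the cosupport of $S$ over itself is $\Spec S$. The $S$-complex $S\otimes W(\fp)$ has support $\{\fq\}$, and
\[
\RHom_S(S\otimes W(\fp),S)\simeq\RHom_R(W(\fp),R)^3.
\]
By \eqref{eq:point}, $\fq$ lies in the cosupport of $S$ if and only if $\fp$ lies in that of $R$.

(i) $\Rightarrow$ (iii): By Lemma \ref{invisible}, $\kappa(\fp)\otimes X$ is acyclic for every $\fp$. Let $M$ be finitely generated. The bounded complex $W(\fp)\otimes M$ has homology of finite length over $R_\fp$, so $W(\fp)\otimes M\otimes X$ is acyclic. Thus $M\otimes X$ has empty support, and it is acyclic. As this holds for every such $M$, the complex $X$ is acyclic with flat cycles. By Neeman's theorem, $\Hom(X,X)$ is acyclic, so $X$ is contractible.

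(iii) $\Rightarrow$ (i): Suppose that $\fp\notin\cosupp R$, and let $X$ be a semi-projective resolution of $W(\fp)$. Then $\kappa(\fq)\otimes X$ is acyclic for every $\fq\neq\fp$. By Lemma \ref{invisible}, $\Hom(X,M)$ is acyclic for every finitely generated $M$. However, $X$ is not even acyclic.
\end{proof}

Despite this common source, the two questions are independent.

\begin{corollary}
Over the ring of Example \ref{ex2}, Question \ref{q1} has an affirmative answer and Question \ref{q2} a negative one. Over the ring of Example \ref{ex1}, the answers are reversed.
\end{corollary}

\begin{proof}
The negative answers were given in the examples. The localizations of the ring of Example \ref{ex2} at its non-maximal primes are $k((x))[y]/(y^2)$ and $k((z))$. Both are Gorenstein, so Corollary \ref{cases} (i) applies.

The ring of Example \ref{ex1} has two primes. Its localizations at them are the ring itself and $k((t))[x,y]/(x,y)^2$. Each is a complete local ring with a square-zero reduction. By Theorem \ref{relative} (ii), relative and absolute cohomology agree over both rings when the first argument is finitely generated, and absolute cohomology then commutes with localization.
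\end{proof}

\end{document}
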